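# A sharp power bound for concatenated stochastic heat engines at arbitrary damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of concatenated stochastic heat engines have shown that the output peaks as a function of the ratio of the cycle times, and that for one protocol it can exceed the output of a single engine. We treat this model analytically, for any number of engines, any cycle times and any stiffness protocol. For a particle of mass $m$ and friction coefficient $\gamma$, in a harmonic trap of stiffness at most $K$, we prove that the net power cannot exceed $\mathrm{Var}(\sqrt T)/(m/\gamma+\gamma/K)$, where the variance is taken over the temperature schedule. The proof uses the full underdamped dynamics without approximation. The prefactor cannot be lowered for any $m$, $\gamma$ and $K$, and the bound gives the maximum power of a single engine up to a universal factor at all temperatures. For two concatenated engines the bound peaks at $\tau_1/\tau_2=(\sqrt{T_1}-\sqrt{T_2})/(\sqrt{T_2}-\sqrt{T_3})$. We also find its maximum for $n$ engines, which always lies below the single-engine value.

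## 1. Introduction

A Brownian particle in a harmonic trap of variable stiffness is the standard model of a microscopic heat engine, in theory [1] and in experiment [2, 3]. Real traps have a largest available stiffness $K$. A basic question is how much power such an engine can deliver.

The answer is known in two limits. At low friction the optimum is the Curzon–Ahlborn cycle [4–6]. For an arbitrary periodic temperature, Movilla Miangolarra *et al* [7] found the maximum power $(\gamma/m)\mathrm{Var}(\sqrt T)$ in this regime. That expression remains an upper bound at any friction, but it ignores $K$ and diverges in the overdamped limit. The overdamped equation has been optimized separately, with constraints on the force [8] or on the stiffness [9, 10].

Between these limits, linear response has been treated in [11, 12]. Chen and Quan [10] applied the Pontryagin principle to a truncated equation of motion, valid for relatively slow driving, and found that the best friction is intermediate. Chatterjee, Holubec and Marathe [13] optimized the exact equations numerically. To our knowledge, no upper bound that captures the dependence on $K$ has been proved for the exact dynamics beyond linear response.

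Engines coupled to several baths in sequence [14, 15] raise the same question. Kumari, Marathe and Lahiri [16] concatenated underdamped harmonic engines, the cold bath of each being the hot bath of the next. For two engines they found a peak in the output as a function of the cycle time asymmetry. With a linear protocol, the output near this peak exceeded that of a single engine. These results rest on simulations of particular protocols, and their formula for $n$ engines is quasistatic, so that it refers to zero power.

In the present work we prove a finite-time bound for all protocols and all $n$:

$$
P\le\kappa\,\mathrm{Var}(\sqrt T),\qquad \frac1\kappa=\frac m\gamma+\frac\gamma K. \tag{1}
$$

The coefficient $\kappa$ already appears in the near-equilibrium limit of [10]. What is new is that it bounds the exact dynamics at every temperature difference and driving speed, including quenches and parametric resonance. Equation (1) improves on $(\gamma/m)\mathrm{Var}(\sqrt T)$ by the factor $1+\gamma^2/(mK)$. This factor is about $10^4$ for a micron-sized bead in water with $K=20$ pN/µm.

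Section 2 defines the model, and Sec. 3 proves Eq. (1). Section 4 applies it to two and three engines, and Sec. 5 to $n$ engines. We conclude in Sec. 6. The Appendix constructs protocols that approach the bound.

## 2. Model

### 2.1 Equations of motion

We set the Boltzmann constant to one. The particle obeys

$$
\dot x=v,\qquad m\dot v=-\gamma v-k(t)x+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2\gamma T(t)\delta(t-t').
$$

Its second moments therefore satisfy

$$
\dot\sigma_x=2\sigma_{xv},\qquad m\dot\sigma_{xv}=m\sigma_v-k\sigma_x-\gamma\sigma_{xv},\qquad m\dot\sigma_v=-2k\sigma_{xv}-2\gamma\sigma_v+\frac{2\gamma T}{m}. \tag{2}
$$

We use the width $s=\sqrt{\sigma_x}$, the expansion rate $u=\sigma_{xv}/\sigma_x$, and the kinetic temperature at fixed position, $\theta=m(\sigma_v-\sigma_{xv}^2/\sigma_x)$. The covariance matrix is positive definite exactly when $s,\theta>0$. Equation (2) becomes

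$$
\dot s=su,\qquad m(\dot u+u^2)+\gamma u+k=\frac{\theta}{s^2},\qquad \dot\theta=-2u\theta+\frac{2\gamma}{m}(T-\theta). \tag{3}
$$

### 2.2 Protocols used

A protocol is a pair of bounded measurable functions $k(t)\le K$ and $T(t)$ of common period $\tau$, with $K>0$ and $T$ bounded away from zero. Jumps and negative stiffnesses are allowed.

We assume that Eq. (2) has a positive definite periodic solution $\Sigma(t)$. This solution is then unique and attracting. Indeed, the monodromy matrix $M$ obeys $\Sigma(0)=M\Sigma(0)M^{\mathsf T}+N$, where the noise covariance $N$ accumulated over a period is positive definite. Hence the eigenvalues of $M$ lie inside the unit circle.

The concatenation of [16] is the following special case. There are baths at $T_1>\dots>T_{n+1}$. Engine $i$ spends a time $\tau_i/2$ at $T_i$ and a time $\tau_i/2$ at $T_{i+1}$, and then passes its state to the next engine. The period is $\tau=\sum_i\tau_i$. The jump and linear protocols of [16] have $K=k_0$, the stiffness at which each engine starts and ends.

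### 2.3 Work and heat

The mean rate of heat absorption is [17]

$$
q=\frac\gamma m(T-m\sigma_v)=\frac\gamma m(T-\theta)-\gamma s^2u^2. \tag{4}
$$

An overbar denotes the average over a period. If $W_i$ is the work extracted from engine $i$, the first law gives the net power $P=\sum_iW_i/\tau=\bar q$. We write

$$
\mathrm{Var}(\sqrt T)=\overline T-\Big(\overline{\sqrt T}\Big)^2.
$$

Averaging the time derivative of $\ln(s^2\theta)$ gives $\overline{T/\theta}=1$. The Cauchy–Schwarz inequality then yields $P\le(\gamma/m)\mathrm{Var}(\sqrt T)$. This is the argument of [7], and it makes no use of the constraint $k\le K$.

## 3. Results and Discussions

**Theorem 1.** *Every protocol satisfies Eq. (1).*

To state how sharp this is, we fix the shape of a non-constant temperature schedule, $T(t)=\mathcal T(t/\tau)$. Let $\mathcal R$ be the supremum of $P/[\kappa\mathrm{Var}(\sqrt T)]$ over all $\tau$ and all protocols with $0<k\le K$. Theorem 1 gives $\mathcal R\le1$.

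**Theorem 2.**

*(a) Let $\mathcal T=T_0(1+\delta\,b)$, where $b$ is a fixed bounded function of zero mean. Then $\mathcal R\to1$ as $\delta\to0$, uniformly in $m$, $\gamma$ and $K$.*

*(b) For any fixed $\mathcal T$, $\mathcal R\to1$ as $\gamma^2/(mK)\to0$.*

*(c) There is a universal constant $c_0>0$ such that a single engine with equal contact times has $\mathcal R\ge c_0$, for all $m$, $\gamma$, $K$ and all bath temperatures.*

Theorem 2 is proved in the Appendix. Part (a) shows that $\kappa$ cannot be replaced by a smaller number at any damping. Part (b) is the result of [7], obtained here from the unreduced equations.

Since $\kappa\le\frac12\sqrt{K/m}$, with equality at $\gamma=\sqrt{mK}$, Theorem 1 also gives a limit that is independent of the friction:

$$
P\le\frac18\sqrt{\frac Km}\,\Big(\sqrt{T_{\max}}-\sqrt{T_{\min}}\Big)^2. \tag{5}
$$

By Theorem 2(a), the constant $1/8$ is optimal.

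The rest of this section proves Theorem 1.

### 3.1 Reduction to a pointwise inequality

Choose units in which $m=K=1$ and $\overline{\sqrt T}=1$. Put

$$
\rho=\frac1{1+\gamma^2},\qquad\text{so that}\qquad\kappa=\gamma\rho,\quad\gamma\kappa=1-\rho.
$$

We construct a storage function in the sense of Willems [18], namely a function $\Phi(s,u,\theta)$ for which

$$
q-\dot\Phi\le\kappa(\sqrt T-1)^2 \tag{6}
$$

along every trajectory. The average of Eq. (6) over a period is Eq. (1). We take

$$
\Phi=\int_1^s\frac{\Lambda(s')}{s'}ds'+\frac{1-\rho}2\,\theta+\frac\rho2E(s,\theta)+s^2Z(s,u),\qquad Z=\int_0^u\zeta(s,u')\,du',
$$

where $h\equiv\theta\,\partial_\theta E>0$ and $\zeta\ge0$. A subscript $s$ denotes a partial derivative, and $y_+=\max(y,0)$. Equations (3) and (4) give

$$
\begin{aligned}
q-\dot\Phi={}&\kappa(T-\theta)\Big(1-\frac h\theta\Big)+u\Big[(1-\rho)\theta+\rho h-\Lambda-\frac\rho2sE_s\Big]-\zeta\theta\\
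&+s^2\big[\zeta(k+\gamma u+u^2)-u(2Z+sZ_s)-\gamma u^2\big].
\end{aligned}
$$

We now use $k\le1$ and $2\sqrt T\le Th/\theta+\theta/h$. This gives $q-\dot\Phi\le\kappa(\sqrt T-1)^2+H$, where

$$
H=-B+u\Big[A-\Lambda-\frac\rho2sE_s\Big]-\zeta\theta+s^2R, \tag{7}
$$

$$
A=(1-\rho)\theta+\rho h,\qquad B=\kappa(h-1)\Big(\frac\theta h-1\Big),
$$

$$
R=\zeta(1+\gamma u+u^2)-u(2Z+sZ_s)-\gamma u^2.
$$

Neither control appears in $H$. It remains to choose $\Lambda$, $E$ and $\zeta$ so that $H\le0$ for all $s,\theta>0$ and all real $u$.

In the choices below, $\Phi$ is locally Lipschitz, $h$ and $\zeta$ are continuous, and $\Phi$ is continuously differentiable except on finitely many planes $s=\text{const}$. At almost every time spent on such a plane we have $u=\dot s/s=0$, and the derivatives with respect to $s$ drop out. The calculation above is therefore valid for almost every $t$.

### 3.2 Case 1: Moderate and strong damping, $\gamma^2\ge1/7$

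Here $1-\rho\ge1/8$. Let $h_0(\theta)>\rho$ be the root of $h_0(h_0-\rho)=(1-\rho)\theta$. It is increasing, with $h_0(1)=1$. Put $E_0(\theta)=\int_1^\theta h_0(\theta')\,d\theta'/\theta'$. Wherever $h=h_0$,

$$
A=h^2,\qquad B=(1-h)^2/\gamma. \tag{8}
$$

**The region $s\ge\rho$.** Define

$$
r=\min(s,1),\qquad\Lambda=r+(1-r)s^2,\qquad g(w)=1+\frac w\gamma,\qquad z(w)=1+\frac{rw}\kappa.
$$

Since $r\ge\rho$, the ratio $z/g$ is nondecreasing and at least one for $w\ge0$. We also have

$$
\Lambda=1-(1-r)^2(1+r)\le1-(1-r)^2. \tag{9}
$$

For $\theta\le1$ take $E=E_0$. For $\theta\ge1$ define $w\ge0$ by $\theta=z(w)^2/g(w)$, and take

$$
E=\frac{z(w)}{g(w)}-1+\frac r\rho\ln g(w),\qquad\text{which gives}\qquad h=\frac{z(w)}{g(w)}.
$$

Differentiation at fixed $\theta$ gives $\rho\,\partial_rE=\ln g-1+1/g$, with $g=g(w)$. This vanishes at $g=1$, and its derivative $(g-1)/g^2$ lies in $[0,1/4]$. Since $g(w)\le\theta$,

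$$
0\le\frac\rho2sE_s\le\frac18(\theta-1)_+. \tag{10}
$$

Finally, take $\zeta=0$ for $u\le0$, and for $u>0$ take

$$
\zeta=u-ru\frac{g(u)}{z(u)}=(1-\rho)u-\kappa+\kappa\frac{g(u)}{z(u)}\ \ge0. \tag{11}
$$

*Compression, $u\le0$.* Here $R=-\gamma u^2$. If $\theta\ge1$, then $B\ge0$ and $A-\Lambda\ge(1-\rho)(\theta-1)$. By Eq. (10) the bracket in Eq. (7) is nonnegative, so $H\le0$.

If $\theta\le1$, Eq. (8) and $s\ge r$ give

$$
H=-\frac{(1-h)^2}\gamma-\gamma s^2u^2+|u|(\Lambda-h^2)\le|u|\big[\Lambda-h^2-2r(1-h)\big].
$$

Since $h^2+2r(1-h)\ge1-(1-r)^2$, Eq. (9) gives $H\le0$.

*Expansion, $u>0$.* From here on, $g$ and $z$ without an argument are evaluated at $u$. The second form of Eq. (11) gives the identity

$$
-B+uA-\zeta\theta=ru+\kappa\Big(\frac\theta h-z\Big)\Big(1-\frac{hg}z\Big). \tag{12}
$$

The last product is nonpositive. For $\theta\le1$ this follows from $\theta/h\le1\le z$ and $h\le1\le z/g$. For $\theta\ge1$ we have $\theta/h=z(w)$ and $h=z(w)/g(w)$, and it follows because $z$ and $z/g$ are both nondecreasing.

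The first form of Eq. (11) gives $R/u=1-rJ-sZ_s$, where

$$
J(u)=\frac gz(1+\gamma u+u^2)-2\int_0^u\frac{u'g(u')}{z(u')}du'.
$$

We have $J(0)=1$ and

$$
z^2\frac{dJ}{du}=\frac{1-r}\kappa+2u+\frac{u^2}\gamma\ \ge\ ug.
$$

Moreover $\partial_r\zeta=-ug/z^2$, so that $-sZ_s\le r(J-1)$. Hence $R\le(1-r)u$. Together with Eqs. (10) and (12), this gives

$$
H\le u\,[\,r-\Lambda+(1-r)s^2\,]=0.
$$

**The region $s\le\rho$.** Define

$$
a=\frac s\rho,\qquad h_*=\rho+(1-\rho)a,\qquad\theta_*=ah_*,\qquad\zeta_0=\kappa\Big(\frac1{h_*}-1\Big).
$$

Then $h_0(\theta_*)=h_*$ and $s^2\le\theta_*\le h_*\le1$. Take $E=E_0(\theta)$ for $\theta\le\theta_*$, and $E=E_0(\theta_*)+h_*\ln(\theta/\theta_*)$ otherwise. Thus

$$
h=\min(h_0,h_*),\qquad sE_s=(1-\rho)\,a\,[\ln(\theta/\theta_*)]_+.
$$

Take also

$$
\zeta=\zeta_0+(1-\rho)u_+,\qquad\Lambda=\rho h_*+(1-\rho)\frac{s^2}{h_*}.
$$

At $s=\rho$ we have $h_*=\theta_*=1$ here, and $z=g$ in the previous region. So $E$ and $\zeta$ join continuously.

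Now $R=\zeta(1+\gamma u)-[\gamma+(s\zeta_0)_s]u^2$, with $(s\zeta_0)_s=\kappa(\rho/h_*^2-1)$. Put

$$
\tilde B=B+\zeta_0(\theta-s^2),\qquad\tilde A=\rho(h_*-h)+(1-\rho)(s^2-\theta)+\frac\rho2sE_s.
$$

Equation (7) becomes

$$
H=\begin{cases}
-\tilde B-u\big[\rho(h_*-h)+\tfrac\rho2sE_s\big]-\kappa\rho\,s^2u^2/h_*^2, & u>0,\\[3pt]
-\tilde B+|u|\tilde A-\gamma\big(1-\rho+\rho^2/h_*^2\big)s^2u^2, & u\le0.
\end{cases}
$$

Since $1-\rho+\rho^2/h_*^2\ge1-\rho+\rho^2\ge(1+\rho)^2/4$, it suffices to show that

$$
\tilde B\ge0\qquad\text{and}\qquad\tilde A\le(1+\rho)\,s\sqrt{\gamma\tilde B}. \tag{13}
$$

Suppose first that $\theta\ge\theta_*$. Then $\tilde B=\zeta_0(h_*-s^2)\ge0$. From $\ln(\theta/\theta_*)\le(\theta-\theta_*)/\theta_*$ and $\rho\le h_*$ we obtain $\frac\rho2sE_s\le(1-\rho)(\theta-\theta_*)$. Therefore $\tilde A\le(1-\rho)(s^2-\theta_*)\le0$, and Eq. (13) holds.

Suppose next that $\theta\le\theta_*$. Write $h=\rho+(1-\rho)b$ with $0<b\le a$, so that $\theta=hb\ge\rho b$. By Eq. (8),

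$$
\gamma\tilde B=(1-\rho)^2\Big[(1-b)^2-(1-a)\frac{s^2-\theta}{h_*}\Big].
$$

With $c=\rho/(1+\rho)$ we have

$$
\frac{s^2-\theta}{h_*}\le(\rho a-b)_+\le2c(1-b)-c^2(1-a).
$$

The first inequality uses $s^2\le\rho^2a$ and $h_*\ge\rho$. For the second, the last expression is nonnegative because $b\le a\le1$, and it exceeds $\rho a-b$ by

$$
(2c-\rho)+(1-2c)b+(\rho-c^2)(1-a)\ge0.
$$

It follows that $\gamma\tilde B\ge(1-\rho)^2Y^2$, where $Y=1-b-c(1-a)\ge0$. On the other hand, $s(1+\rho)\le2\rho$ gives

$$
\frac{\tilde A}{1-\rho}\le s+s^2-2\rho b\le s\,[1+s-(1+\rho)b]=(1+\rho)sY.
$$

This proves Eq. (13) and completes Case 1.

### 3.3 Case 2: Weak damping, $\gamma^2\le1/7$

Define

$$
\epsilon=\frac{2\gamma^2}{1+2\gamma^2}\le\frac29,\qquad\nu=\frac\epsilon2(\theta-1),\qquad\omega(s)=\min\Big\{\epsilon,\ \frac9{16}\Big[\ln\frac1s\Big]_+\Big\}.
$$

Take $h=1+\nu$, with $E$ independent of $s$. Take $\Lambda=1-\ell$, where $\ell=\omega(1-s^2)\ge0$. Then

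$$
A=1+2\nu,\qquad B=\frac{\nu^2}{\gamma(1+\nu)}.
$$

For $u\le0$ take $\zeta=0$. For $u>0$ take

$$
\zeta=u\,\psi,\qquad\psi=\epsilon-\frac{\epsilon-\omega}{p^2},\qquad p=1+\frac y2,\qquad y=\frac{\gamma u}\epsilon.
$$

*Compression, $u\le0$.* Here $H=-B+u(2\nu+\ell)-\gamma s^2u^2$, which is nonpositive if $\nu\ge0$. Otherwise write $\nu=-b$, with $0<b<\epsilon/2\le1/9$. Then

$$
H\le|u|\Big[2b-\frac{2sb}{\sqrt{1-b}}-\ell\Big]\le|u|\big[2b(1-s)-sb^2-\ell\big].
$$

The last bracket is negative for $s\ge1$. It is also negative if $s<1$ and $\omega=\epsilon$, because then $\ell\ge2b(1-s)$. In the remaining case, $\ln(1/s)\ge2(1-s)/(1+s)$ gives $\ell\ge\frac98(1-s)^2$. This suffices, since

$$
2b(1-s)-sb^2=(2+b)b(1-s)-b^2\le\Big(1+\frac b2\Big)^2(1-s)^2
$$

and $(19/18)^2<9/8$.

*Expansion, $u>0$.* From $\epsilon\theta=\epsilon+2\nu$ and $\epsilon(p^2-1)\ge\gamma u$ we obtain

$$
2\nu-\theta\psi=-\omega+\Big(1-\frac\omega\epsilon\Big)\frac{2\nu-\epsilon(p^2-1)}{p^2}\le-\omega+\Big(1-\frac\omega\epsilon\Big)\frac{2\nu-\gamma u}{p^2}.
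$$

Next, $u(2\nu-\gamma u)/p^2\le B$. This is clear for $\nu\le0$. For $\nu>0$ it follows from

$$
\gamma u(2\nu-\gamma u)(1+\nu)\le\nu^2(1+2\gamma u)\le\nu^2p^2.
$$

Hence $-B+2\nu u-\zeta\theta\le-\omega u$, and Eq. (7) gives $H\le s^2(R-\omega u)$.

As $u\to0^+$ we have $R/u\to\omega$. It therefore suffices to show that $R/u$ decreases with $u$. Its derivative is

$$
\partial_u\frac Ru=(1+\gamma u+u^2)\,\partial_u\psi-\gamma(1-\psi)-\frac{s\,\omega_s\,u}{p^2}.
$$

We insert $\gamma^2=\epsilon/[2(1-\epsilon)]$ and $-s\omega_s\le9/16$, and find

$$
\begin{aligned}
\frac{p^3}{\gamma(1-\epsilon)}\,\partial_u\frac Ru&\le\Big(1-\frac\omega\epsilon\Big)(1+\gamma^2y+2\epsilon y^2)-p^3+\frac98yp\\
&\le-y\Big(\frac{13}{56}-\frac{37}{144}\,y+\frac{y^2}8\Big).
\end{aligned}
$$

The second line uses $\omega\ge0$, $\gamma^2\le1/7$ and $\epsilon\le2/9$. The quadratic in parentheses is positive, because $(37/144)^2<13/112$. Thus $H\le0$, and Theorem 1 is proved. ∎

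## 4. Two and three concatenated engines

We return to physical units and write

$$
a_j=\sqrt{T_j},\qquad d_i=\frac{a_i-a_{i+1}}2,\qquad f_i=\frac{\tau_i}\tau.
$$

For the concatenated schedule,

$$
\mathrm{Var}(\sqrt T)=\min_\lambda\sum_{i=1}^nf_iG_i(\lambda),\qquad G_i(\lambda)=\frac{(a_i-\lambda)^2+(a_{i+1}-\lambda)^2}2. \tag{14}
$$

**Two engines.** With the cycle time asymmetry $t_{\rm asy}=\tau_1/\tau_2$, Theorem 1 becomes

$$
P\le\kappa\left[d_1^2+d_2^2-\Big(\frac{d_1-t_{\rm asy}d_2}{1+t_{\rm asy}}\Big)^2\right]. \tag{15}
$$

The right-hand side has a single peak, at

$$
t_{\rm asy}^*=\frac{\sqrt{T_1}-\sqrt{T_2}}{\sqrt{T_2}-\sqrt{T_3}}.
$$

In the regimes of Theorem 2(a) and (b), Eq. (15) is asymptotically the maximum power at each asymmetry. There the non-monotonic dependence on $t_{\rm asy}$ survives optimization of the protocol, and the temperatures alone fix the position of the peak. Its height is $\kappa(d_1^2+d_2^2)$, compared with $\kappa(d_1+d_2)^2$ for a single engine between $T_1$ and $T_3$.

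The main parameter set of [16] is $m=0.1$, $\gamma=1$, $K=10$ and $(T_1,T_2,T_3)=(2,1,0.1)$. It gives $\kappa=5$ and $t_{\rm asy}^*\approx0.61$, and no protocol can yield a net power above $0.80$.

The output considered in [16] is the work $W_n$ of the last engine. For any $n$, Theorem 1 gives

$$
W_n\le\kappa\tau\,\mathrm{Var}(\sqrt T)-\sum_{i<n}W_i.
$$

Our bounds thus apply to $W_n/\tau$ whenever the earlier engines consume no net work. Any excess must have been supplied to them as work.

**Three engines.** As in [16], we set $\tau_1=\tau_3$ and increase $\tau_2$. Equation (14) is concave in $f_2$, being a minimum of affine functions. Its slope at $f_2=0$ is

$$
\tfrac14\big[(a_2-\lambda)^2+(a_3-\lambda)^2-(a_1-\lambda)^2-(a_4-\lambda)^2\big],\qquad\lambda=\tfrac14(a_1+a_2+a_3+a_4).
$$

This is negative, because $a_1+a_2>2\lambda>a_3+a_4$. The bound therefore decreases monotonically with $\tau_2$. The simulations of [16] show the same contrast between two and three engines.

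## 5. Analytical study of $n$ concatenated engines driven in finite time

For a single engine with equal contact times at $T_1$ and $T_{n+1}$, the variance is $V_1=(a_1-a_{n+1})^2/4$. For $n\ge2$ put $D=(a_1+a_2-a_n-a_{n+1})/2$.

**Theorem 3.** *For $n\ge2$ concatenated engines, all cycle times and all protocols give $P\le\kappa V_n$, where*

$$
V_n=\frac{D^2}4+\frac{d_1^2+d_n^2}2+\frac{(d_1^2-d_n^2)^2}{4D^2}<V_1.
$$

*The variance equals $V_n$ when the intermediate engines take no time and*

$$
\frac{\tau_1}{\tau_n}=\frac{D^2+d_1^2-d_n^2}{D^2-d_1^2+d_n^2}.
$$

*Proof.* We have

$$
G_i-G_{i+1}=\tfrac12(a_i-a_{i+2})(a_i+a_{i+2}-2\lambda).
$$

The first factor is positive and the second decreases with $i$. The sequence $G_i$ can therefore only fall and then rise, so $G_i\le\max(G_1,G_n)$ for every $\lambda$.

Let $f^*=\frac12+(d_1^2-d_n^2)/(2D^2)$, which lies in $(0,1)$ because $D\ge d_1+d_n$. Let $\lambda^*$ be the mean of $\sqrt T$ for the allocation $f_1=f^*$, $f_n=1-f^*$. Then

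$$
G_1(\lambda^*)=d_1^2+(1-f^*)^2D^2=V_n,\qquad G_n(\lambda^*)=d_n^2+f^{*2}D^2=V_n.
$$

Using $\lambda^*$ in Eq. (14) shows that the variance is at most $V_n$, with equality for this allocation. Theorem 1 now gives $P\le\kappa V_n$.

Finally, a variable with values in $[a_{n+1},a_1]$ has variance at most $V_1$, with equality only if it takes each extreme value half of the time. The optimal allocation spends half of its time at intermediate temperatures, so $V_n<V_1$. ∎

For example, equal cycle times and equally spaced $\sqrt{T_j}$ give $\mathrm{Var}(\sqrt T)=V_1(n^2+2)/(3n^2)$. The bound is then one half of the single-engine value for $n=2$, and it tends to one third as $n\to\infty$.

**Comparison with a single engine.** Theorems 2 and 3 show that an optimized single engine delivers strictly more net power than every concatenation in two regimes. The first is that of sufficiently small temperature differences with fixed relative spacing, at any damping. The second is that of a sufficiently stiff trap, at any fixed temperatures.

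A weaker statement holds for all parameters. For fixed $k(t)$, Eq. (2) is linear in $T$, so $P=\overline{\chi T}$ with a weight $\chi(t)$ that is independent of the temperatures. Using $T_1$ where $\chi>0$ and $T_{n+1}$ elsewhere cannot lower $P$. This is the bang-bang principle that also appears in [10]. Intermediate baths thus never raise the optimal net power, if the two-bath engine may choose its switching times freely.

These statements are consistent with the enhancement seen in [16], which concerns the output of the last engine under a fixed linear protocol.

## 6. Conclusions

A harmonic Brownian engine with stiffness at most $K$ cannot deliver more power than a Curzon–Ahlborn engine of thermal resistance $m/\gamma+\gamma/K$. This holds for the exact dynamics and for every temperature schedule, and the resistance cannot be replaced by a larger one at any damping. For concatenated engines it gives an explicit finite-time bound for every $n$, together with the cycle times that maximize the bound.

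The bound is not the exact maximum when the damping and the temperature ratio are both large. In the overdamped limit, with a hot bath at $T_h$ and a cold bath at zero temperature, the optimum found in [10] is about $0.09\,KT_h/\gamma$, whereas Eq. (1) gives $0.25\,KT_h/\gamma$. Theorem 2(c) shows that the gap for a single engine never exceeds a universal factor. We have not treated efficiency, and it remains open whether the same $\kappa$ governs the full trade-off between power and efficiency.

## Appendix. Protocols that approach the bound

We prove Theorem 2 by inverse engineering [19]: we prescribe the width and read off the stiffness. Let $\rho=mK/(mK+\gamma^2)$, $U=u/\kappa$ and $S=Ks^2$. A prime denotes the derivative with respect to $\hat t=\kappa t$. Equations (3) and (4) become

$$
S'=2US,\qquad\frac\rho2\,\theta'=T-(1+\rho U)\theta, \tag{A1}
$$

$$
\frac kK=\frac\theta S-(1-\rho)U-\rho(1-\rho)(U'+U^2),\qquad\frac P\kappa=\overline{\theta U}-(1-\rho)\overline{SU^2}. \tag{A2}
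$$

Any smooth periodic $U$ of zero mean, together with a value $S(0)>0$, determines positive periodic solutions of Eq. (A1). Equation (A2) then defines a protocol with this periodic state.

**(a)** Let $\phi$ be smooth, with period one and zero mean. Let $L=\kappa\tau$, and take

$$
U=\frac\delta2\,\phi(\hat t/L),\qquad S(0)=T_0(1+C\delta),\qquad\delta>0.
$$

The periodic solution of $\frac\rho2y'+y=F$ obeys $\sup|y|\le\sup|F|$. Hence, uniformly in $\rho\in(0,1)$,

$$
\theta=T_0\big[1+\delta\vartheta+O(\delta^2)\big],\qquad\frac\rho2\vartheta'+\vartheta=b-\frac\rho2\phi.
$$

By Eq. (A2) we can choose $C$, depending only on $b$, $\phi$ and $L$, so that $0<k\le K$ for all small $\delta$.

Multiplying the equation for $\vartheta$ by $\phi$ and integrating by parts gives $\overline{\vartheta\phi}=\overline{b\phi}-\frac\rho2\overline{\phi^2}+O(1/L)$. Therefore

$$
\frac P{\kappa T_0\delta^2}=\frac12\overline{b\phi}-\frac14\overline{\phi^2}+O(1/L)+O(\delta).
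$$

Both errors are uniform in $\rho$, and the second is taken at fixed $L$ and $\phi$. Also $\mathrm{Var}(\sqrt T)=T_0\delta^2\,\overline{b^2}/4+O(\delta^3)$. We let $\delta\to0$, then $L\to\infty$, and then $\phi\to b$ in mean square. This proves (a).

**(b)** Take $L=1$ and $\rho\ge1/2$. Let $\tilde T$ be a smooth approximation to $T$ that lies between the same extremes. Following [7], put $\tilde\theta=\sqrt{\tilde T}\;\overline{\sqrt{\tilde T}}$, and define

$$
\rho U=\frac{\tilde T}{\tilde\theta}-1-\frac\rho2\frac{\tilde\theta'}{\tilde\theta}.
$$

Then $U$ has zero mean, and $\tilde\theta$ solves Eq. (A1) with $\tilde T$ in place of $T$. The primitive of $U$ is bounded in terms of the extremes of $T$ alone. Variation of constants thus gives

$$
\sup|\theta-\tilde\theta|\le C\,\overline{|T-\tilde T|},
$$

with $C$ independent of $\tilde T$ and $\rho$.

Choose $S(0)$ so that $\theta/S\le1/2$ for all $\rho\ge1/2$. For $\rho$ close to one, Eq. (A2) gives $0<k\le K$. Since $\rho\,\overline{\theta U}=\overline{T-\theta}$, it also gives $P/\kappa-\overline{T-\theta}\to0$ as $\rho\to1$. Finally, $\overline{\tilde T-\tilde\theta}=\mathrm{Var}(\sqrt{\tilde T})$. Letting $\tilde T\to T$ in the mean proves (b).

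**(c)** By (a) there is a universal $r_0<1$ such that $\mathcal R>1/2$ whenever $r_0\le T_c/T_h<1$. At $T_c=r_0T_h$, choose a protocol with

$$
P\ge\kappa T_h(1-\sqrt{r_0})^2/8.
$$

For this fixed $k(t)$ the power is linear in the temperatures, $P=\alpha_hT_h-\alpha_cT_c$. Theorem 1 at equal temperatures gives $\alpha_h\le\alpha_c$, and $P>0$ then forces $\alpha_c>0$. Lowering $T_c$ therefore increases $P$. Since $\mathrm{Var}(\sqrt T)\le T_h/4$, part (c) holds with $c_0=(1-\sqrt{r_0})^2/2$. ∎

In [16] each engine starts and ends at $k=K$. This can be imposed by changing $k$ on arbitrarily short intervals. A stable periodic solution of Eq. (2) depends continuously on $k$ in the $L^1$ norm, so Theorem 2 is unaffected.
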